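\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\udim}{\operatorname{\overline{dim}_{loc}}}
\newcommand{\ldim}{\operatorname{\underline{dim}_{loc}}}
\newcommand{\diml}{\operatorname{dim_{loc}}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
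\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Mut}{\mathbf{M}}
\newcommand{\IN}{I^{\N}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\ba}{\mathbf{a}}

\title[Local dimensions for all translations]{Local dimensions of measures on infinitely generated self-affine sets for all translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the projection of an invariant measure of finite entropy by a countable affine iterated function system has a local dimension almost everywhere, for every choice of translations, and that this dimension is given by a Ledrappier--Young type formula. The maps need only contract on average, they may be singular, and Lyapunov exponents may equal $-\infty$. When the exponents are finite, the same holds for every Bernoulli measure, with no restriction on the entropy and even for uncountably many maps. As an application we remove the hypothesis on the pressure from Rossi's formula for typical translations. An example shows that the entropy assumption cannot be dropped for general ergodic measures.
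\end{abstract}
\maketitle

\section{Introduction}

For a Borel probability measure $\nu$ on $\R^d$, the quantities
\[
\ldim(\nu,x)=\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}
\qquad\text{and}\qquad
\udim(\nu,x)=\limsup_{r\to0}\frac{\log\nu(B(x,r))}{\log r}
\]
are its \emph{lower} and \emph{upper local dimensions} at $x$. Their common value, if there is one, is the \emph{local dimension} $\diml(\nu,x)$. A measure whose local dimension exists and takes a single value almost everywhere is \emph{exactly dimensional}.

This paper concerns the measures $\pi\mu$, where $\mu$ is shift invariant and $\pi$ is the canonical projection of an affine iterated function system (IFS) $f_i(x)=A_ix+a_i$, $i\in I$. For finite systems with $\|A_i\|<\frac12$, Jordan, Pollicott and Simon \cite{JPS} found the Hausdorff dimension of $\pi\mu$ for ergodic $\mu$ and almost all translations. Rossi \cite[Theorem 1.2]{Rossi} treated countable invertible systems with $\sup_i\|A_i\|<\frac12$ and invariant measures of finite entropy. He proved that, for almost all translations, the local dimension exists and is the minimum of $d$ and the local Lyapunov dimension, provided that the measure-theoretical pressure takes a finite negative value. This proviso keeps an infinite Lyapunov exponent out of the proof; see \cite[Remarks 4.3(1)]{Rossi}.

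For finite systems the existence problem has since been solved for all translations. After the work of Feng and Hu \cite{FengHu} and of B\'ar\'any and K\"aenm\"aki \cite{BK}, Feng \cite{Feng} proved that the local dimension exists for every invariant measure on a finite affine IFS that contracts on average. He also gave a formula for it in the spirit of Ledrappier and Young \cite{LY}.

For infinite systems, the results valid for all translations that we know of are of two kinds. The first kind assumes a single Lyapunov exponent. It includes the theorems on countable conformal systems in \cite{FengHu,MU}, and Mukherjee's theorem \cite{Mukherjee} on random diffeomorphisms with an arbitrary driving law. The second kind allows several exponents, but assumes that the maps are invertible, that their inverses have a logarithmic moment, and that their law is discrete. Ledrappier and Lessa \cite{LL} prove exact dimensionality for countably supported random walks on $\mathrm{SL}_d(\R)$ acting on flags. As affine maps are projective, this covers Bernoulli measures on countable affine systems with such moments. Brown and Rodriguez Hertz \cite{BRH} treat contracting random walks and skew products of diffeomorphisms under a finite entropy assumption. Whether discreteness is needed when there are several exponents is left open in \cite{LL}, \cite{BRH} and \cite{Mukherjee}.

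Our main result, Theorem \ref{main}, has two parts. Part (A) gives the existence of the local dimension for every invariant measure of finite entropy on a countable affine IFS. Compared with Rossi's theorem, it has no exceptional translations, no bound $\frac12$, no invertibility and no hypothesis on the pressure. It contains Feng's existence theorem, and it requires no moment of the inverse maps. Part (B) drops both countability and finite entropy for a class of measures that includes all Bernoulli measures. This answers the affine case of the question just mentioned. In Section \ref{sec:pressure} we deduce that Rossi's formula for typical translations holds without the hypothesis on the pressure. In Section \ref{sec:examples} we show that an ergodic measure of infinite entropy can fail to project to an exactly dimensional measure, even when all the maps are similarities of ratio $\frac13$.

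We turn to the notation. The index set $I$ is a standard Borel space, so it may be finite, countably infinite or uncountable. The maps $f_i(x)=A_ix+a_i$ of $\R^d$ depend measurably on $i$, and the matrices $A_i$ may be singular. We write $\sigma$ for the left shift, and $\mathcal M_\sigma(\IN)$ for the set of $\sigma$-invariant Borel probability measures on $\IN$. For a sequence $\ii=(i_n)$ and $m\le n$, put
\[
f_{m,n}=f_{i_{m+1}}\circ\dots\circ f_{i_n},\qquad A_{m,n}=A_{i_{m+1}}\cdots A_{i_n},\qquad \ii|_n=(i_1,\dots,i_n).
\]
Let $\mu\in\mathcal M_\sigma(\IN)$ satisfy
\begin{equation}\label{moment}
\int\bigl(\log^+\|A_{i_1}\|+\log^+|a_{i_1}|\bigr)\,d\mu(\ii)<\infty .
\end{equation}
Denote singular values by $\alpha_1\ge\dots\ge\alpha_d$. By Kingman's theorem, the \emph{Lyapunov exponents} $\lambda_l(\mu,\ii)=\lim_n\frac1n\log\alpha_l(A_{0,n})\in[-\infty,\infty)$ exist almost everywhere. The IFS \emph{contracts on average} with respect to $\mu$ if \eqref{moment} holds and $\lambda_1(\mu,\ii)<0$ almost everywhere. In that case $\log^+|a_{i_n}|=o(n)$, and the \emph{canonical projection}
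\[
\pi(\ii)=\lim_{n\to\infty}f_{0,n}(0)=\sum_{n\ge1}A_{0,n-1}a_{i_n}
\]
is defined almost everywhere. A system with $\sup_i\|A_i\|<1$ and bounded translations contracts on average with respect to every $\mu$.

When $I$ is countable (which includes finite), the \emph{entropy} of $\mu$ is $h_\mu=\lim_n\frac1nH(\ii|_n)$, where $H$ is Shannon entropy. Thus, as in \cite{Rossi}, $h_\mu<\infty$ if and only if $H(i_1)<\infty$. In that case the Shannon--McMillan--Breiman theorem \cite[Chapter 2]{Parry} says that the \emph{local entropy} $h_\mu(\ii)=-\lim_n\frac1n\log\mu[\ii|_n]$ exists almost everywhere and has integral $h_\mu$. Here $[\ii|_n]$ is the cylinder of the word $\ii|_n$.

Let $\PP$ be the shift invariant extension of $\mu$ to $I^{\Z}$, with expectation $\EE$. Let $\F_n$ be the $\sigma$-algebra generated by the null sets and the coordinates $i_k$, $k\le n$. We call $\F_0$ the \emph{past}. We say that $\mu$ is \emph{of product type} if $\PP\ll\mu^-\times\mu$, where $\mu^-$ is the law of $(i_k)_{k\le0}$. Bernoulli measures on any $I$ are of product type. So are, for countable $I$, all stationary Markov measures and all invariant measures with $\mu[\ii\jj]\le C\mu[\ii]\mu[\jj]$ for all finite words $\ii,\jj$.

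For a random vector $Z$ on $I^\Z$ and a $\sigma$-algebra $\G$, we write $\law(Z|\G)$ for the conditional distribution. The $\sigma$-algebra generated by $\G$ and a random variable $U$ is $\G\vee U$. The conditional mutual information of $Z$ and the first symbol is
\[
\Mut(Z|\G)=\EE\,\KL\bigl(\law(Z|\G\vee i_1)\,\big\|\,\law(Z|\G)\bigr)\in[0,\infty],
\]
where $\KL(\nu'\|\nu)=\int\log\frac{d\nu'}{d\nu}\,d\nu'$ if $\nu'\ll\nu$, and $\KL(\nu'\|\nu)=\infty$ otherwise. We regard $X=\pi(i_1,i_2,\dots)$ as a random vector on $I^{\Z}$.

Suppose for the moment that $\mu$ is ergodic. Let $0<\chi_1<\dots<\chi_p\le\infty$ be the distinct values among $-\lambda_1,\dots,-\lambda_d$, with multiplicities $d_1,\dots,d_p$. The past determines the Oseledets flag $\R^d=V^0\supset\dots\supset V^p=\{0\}$, where
\[
V^j=\Bigl\{v\in\R^d:\limsup_{n\to\infty}\tfrac1n\log|A_{-n,0}v|\le-\chi_{j+1}\Bigr\},\qquad 0\le j<p.
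\]
Let $\Pi^j$ be the orthogonal projection onto $(V^j)^\perp$, and put
\[
Z^j=\Pi^jX,\qquad h_j=\Mut(Z^j|\F_0).
\]
Then $Z^0=0$, $Z^p=X$ and $0=h_0\le h_1\le\dots\le h_p$. We shall see that $h_j<\infty$ whenever $\chi_j<\infty$.

\begin{definition}
Let the IFS contract on average with respect to $\mu$. If $\mu$ is ergodic, we set
\[
D(\mu)=\gamma_1+\dots+\gamma_p,\qquad\text{where}\qquad
\gamma_j=\begin{cases}(h_j-h_{j-1})/\chi_j&\text{if }\chi_j<\infty,\\ 0&\text{if }\chi_j=\infty.\end{cases}
\]
In general we set $D(\mu,\ii)=D(\mu_\ii)$, where $\mu_\ii$ is the ergodic component of $\mu$ at $\ii$.
\end{definition}

For finite $I$ we have $h_j=H(i_1|\F_0)-H(i_1|\F_0\vee Z^j)$, so that $D(\mu)$ is the expression found by Feng \cite{Feng}.

\begin{theorem}\label{main}
Let $\mu\in\mathcal M_\sigma(\IN)$, and let $\{f_i\}_{i\in I}$ be an affine IFS that contracts on average with respect to $\mu$. Assume one of the following:
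\begin{enumerate}
\item[(A)] $I$ is countable and $h_\mu<\infty$;
\item[(B)] $\mu$ is of product type and $\lambda_d(\mu,\ii)>-\infty$ for $\mu$ almost all $\ii$.
\end{enumerate}
Then $\diml(\pi\mu,\pi(\ii))$ exists and equals $D(\mu,\ii)$ for $\mu$ almost all $\ii\in\IN$. In particular, $\pi\mu$ is exactly dimensional if $\mu$ is ergodic.
\end{theorem}

For instance, let $(A,a)$ be any random pair such that $\log^+\|A\|$, $\log^+|a|$ and $\log|\det A|$ are integrable and the top Lyapunov exponent is negative. By (B), the stationary measure of the random map $x\mapsto Ax+a$ is exactly dimensional.

\section{Local dimensions of projected measures}

We first determine the local dimension of $\law(X|\F_0)$. Theorem \ref{lower} is the lower estimate and Theorem \ref{upper} is the upper one. Then we remove the conditioning and obtain Theorem \ref{main}.

The plan of adding up dimensions along the Oseledets flag is that of Ledrappier and Young \cite{LY}, and conditioning on the past and on $Z^j$ follows Feng \cite{Feng}. The use of mutual information for non-discrete laws follows Lessa \cite{Lessa} and Ledrappier and Lessa \cite{LL}. Estimates like \eqref{transverse} for a single exponent are proved, in other settings and by another method, in \cite{Lessa,LL,Mukherjee}. The main new step is the upper estimate, in which Lemma \ref{key} takes the place of the usual counting of cylinders.

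Throughout, $t$ is an integer tending to infinity, and $o(t)$ stands for a random sequence whose ratio to $t$ tends to zero almost surely. Markov's inequality and the Borel--Cantelli lemma give the following fact:
\begin{equation}\label{BC}
\text{if $\zeta_t\ge0$ and $\sup_t\EE\,\zeta_t<\infty$, then almost surely $\zeta_t\le t^2$ for all large $t$.}
\end{equation}
Applying this to likelihood ratios is a device from information theory; see Algoet and Cover \cite{AC}.

If $U$ takes countably many values, its conditional information $\Inf(U|\G)$ is the function equal to $-\log\PP(U=u|\G)$ on $\{U=u\}$. We omit $\G$ when it is trivial. This function is almost surely finite and non-negative, and
\begin{equation}\label{chain}
\Inf(U|\G)\le\Inf(U,U'|\G)=\Inf(U'|\G)+\Inf(U|\G\vee U').
\end{equation}
For $x\in\R^d$, let $[x]_t$ be the half-open cube of the grid $e^{-t}\Z^d$ that contains $x$.

\begin{lemma}\label{info}
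Let $U_t$ be random variables with countably many values, let $Z$ be a random vector in $\R^d$, and let $\G$ and $\G_t$ be $\sigma$-algebras. The following hold almost surely.
\begin{enumerate}
\item[(a)] If $q_t(u)\ge0$ are $\G_t$-measurable and $\sum_uq_t(u)\le1$, then $\Inf(U_t|\G_t)\le-\log q_t(U_t)+o(t)$. In particular, $\Inf(U_t|\G_t)\le\Inf(U_t|\G'_t)+o(t)$ if $\G'_t\subset\G_t$.
\item[(b)] If $S_t$ are $\G_t$-measurable random compact sets, then $\Inf([Z]_t|\G_t)=o(t)$ on the event that $Z\in S_t$ for all large $t$ and $\diam S_t=O(e^{-t})$.
\item[(c)] The lower and upper local dimensions of $\law(Z|\G)$ at $Z$ are the lower and upper limits of $\frac1t\Inf([Z]_t|\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on $\G_t$ gives $\EE\bigl[q_t(U_t)e^{\Inf(U_t|\G_t)}\bigr]\le\EE\sum_uq_t(u)\le1$. Hence (a) follows from \eqref{BC}, the special case being $q_t(u)=\PP(U_t=u|\G_t')$. For (b), let $q_t$ be uniform on the grid cubes whose closures meet $S_t$. On the given event, the number of these cubes is bounded in $t$.

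For (c), let $\nu$ be any probability measure on $\R^d$ and put $r_t=\sqrt d\,e^{-t}$. The ratio $\nu(B(x,r_t))/\nu([x]_t)$ is at least $1$. Its $\nu$-integral is at most the sum of the measures of the closed $r_t$-neighbourhoods of the grid cubes, which is bounded in terms of $d$. By \eqref{BC}, the logarithm of the ratio is $o(t)$ for $\nu$ almost all $x$. Apply this to each realization of $\law(Z|\G)$.
\end{proof}

We use three standard properties of mutual information; see \cite{Gray,Pinsker}.
\begin{enumerate}
\item[(M1)] For a finite Borel partition $\D$ of $\R^d$ and $z\in C\in\D$, let
\[
\ell_\D(z)=\frac{\PP(Z\in C|\G\vee i_1)}{\PP(Z\in C|\G)},
\]
with the value $1$ if the denominator vanishes. Then $\EE\log\ell_\D(Z)$ increases to $\Mut(Z|\G)$ along any refining sequence of such partitions that generates the Borel sets.
\item[(M2)] If $Z'$ is $\G\vee Z$-measurable, then $\Mut(Z|\G)=\Mut(Z'|\G)+\Mut(Z|\G\vee Z')$.
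\item[(M3)] If $I$ is countable and $h_\mu<\infty$, then $\Mut(Z|\F_0)\le H(i_1|\F_0)=h_\mu$.
\end{enumerate}

From here until the proof of Theorem \ref{main}, we assume that $\mu$ is ergodic and that the IFS contracts on average. A subscript $n$ on a random object defined without one denotes composition with $\sigma^n$. For example, $X_n=X\circ\sigma^n$ and $V^j_n=V^j\circ\sigma^n$. Thus $X_m=f_{m,n}(X_n)$.

We apply the semi-invertible Oseledets theorem of Froyland, Lloyd and Quas \cite[Theorem 4.1]{FLQ} to the cocycle $A_{-n,0}$ over $\sigma^{-1}$. It requires an invertible ergodic base and the integrability of $\log^+\|A_{i_0}\|$. It gives a measurable splitting $\R^d=E^1\oplus\dots\oplus E^p$ with $\dim E^j=d_j$ such that, almost surely,
\[
A_{m,n}E^j_n\subset E^j_m\qquad\text{and}\qquad\lim_{n\to\infty}\tfrac1n\log|A_{-n,0}v|=-\chi_j\quad\text{for }v\in E^j\setminus\{0\}.
\]
The inclusion is an equality if $\chi_j<\infty$. The exponents are those of the introduction, because $A_{-n,0}$ and $A_{0,n}$ have the same law. It follows that $V^j=E^{j+1}\oplus\dots\oplus E^p$ and $A_{m,n}V^j_n\subset V^j_m$. Consequently the $\F_n$-measurable affine maps $T^j_{m,n}=\Pi^j_m\circ f_{m,n}$ satisfy
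\begin{equation}\label{T}
T^j_{m,k}\circ T^j_{k,n}=T^j_{m,n}\qquad\text{and}\qquad Z^j_m=T^j_{m,n}(Z^j_n)\qquad(m\le k\le n).
\end{equation}

\begin{lemma}\label{geometry}
Let $1\le j\le p$. The following hold almost surely, with finite random constants $c$ that do not depend on $n\ge0$.
\begin{enumerate}
\item[(a)] $\log^+|X_n|=o(n)$.
\item[(b)] For each real $\beta<\chi_j$ there is $c$ such that, for all $v\in\R^d$,
\[
|A_{0,n}v|\le c\,|\Pi^{j-1}A_{0,n}v|+c\,e^{-\beta n}|v|.
\]
\item[(c)] If $\chi_j<\infty$, then $T^j_{0,n}$ maps $(V^j_n)^\perp$ bijectively onto $(V^j)^\perp$. For each $\beta>\chi_j$ there is $c$ such that the inverse $R_n$ of this bijection satisfies $|R_nz-R_nz'|\le c\,e^{\beta n}|z-z'|$ whenever $z-z'\in V^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $V^{j-1}$ along $E^1\oplus\dots\oplus E^{j-1}$. Choose $K$ so that the event $\{|X|\le K,\ \|Q\|\le K\}$ has positive probability. For large $n$, let $m\le n\le m'$ be the nearest times at which the orbit visits this event. By Birkhoff's theorem $m'-m=o(n)$. Using that theorem again, together with \eqref{moment}, we get
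\begin{equation}\label{gap}
\sum_{m<k\le m'}\log\bigl(1+\|A_{i_k}\|+|a_{i_k}|\bigr)=o(n).
\end{equation}
Since $X_n=f_{n,m'}(X_{m'})$ and $1+|f_i(x)|\le(1+\|A_i\|+|a_i|)(1+|x|)$, this proves (a).

By Kingman's theorem, $\frac1n\log\|A_{0,n}|_{V^{j-1}_n}\|$ and $\frac1n\log\|A_{-n,0}|_{V^{j-1}}\|$ converge almost surely to constants in $[-\infty,\infty)$. The constants agree, as the two variables have the same law. Evaluating the second on a basis, we find
\begin{equation}\label{norm}
\lim_{n\to\infty}\tfrac1n\log\|A_{0,n}|_{V^{j-1}_n}\|=-\chi_j.
\end{equation}
Equivariance of the splitting gives $QA_{0,n}=A_{0,m}Q_mA_{m,n}$. Hence \eqref{gap} and \eqref{norm} yield $\limsup_n\frac1n\log\|QA_{0,n}\|\le-\chi_j$. Now (b) follows from the identity $y=(\mathrm{Id}-Q)\Pi^{j-1}y+Qy$ with $y=A_{0,n}v$.

Let $\chi_j<\infty$. Then $A_{0,n}$ maps $E^1_n\oplus\dots\oplus E^j_n$ onto a complement of $V^j$. So $\Pi^jA_{0,n}$ has image $(V^j)^\perp$ and kernel $V^j_n$, which is the first claim in (c). The cocycle restricted to $E^j$ has the single exponent $-\chi_j$, so Oseledets' theorem gives $\frac1n\log|\det(A_{-n,0}|_{E^j})|\to-d_j\chi_j$. By Birkhoff's theorem, $\frac1n\log|\det(A_{0,n}|_{E^j_n})|$ has the same limit. Combined with the bound \eqref{norm} on the largest singular value, this shows that
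\[
\lim_{n\to\infty}\tfrac1n\log\|(A_{0,n}|_{E^j_n})^{-1}\|=\chi_j .
\]
If $z-z'\in V^{j-1}\cap(V^j)^\perp$, let $w$ be the $E^j$-component of $z-z'$. Then $\Pi^jw=z-z'$, and $|w|$ is at most a random constant times $|z-z'|$. Since $R_nz-R_nz'=\Pi^j_n(A_{0,n}|_{E^j_n})^{-1}w$, the second claim follows.
\end{proof}

We abbreviate $Y^j=[Z^j]_t$, leaving the dependence on $t$ implicit.

\begin{theorem}\label{lower}
If $\chi_j<\infty$, then $h_j<\infty$ and $0\le\gamma_j\le d_j$. Moreover, for $1\le k\le p$, almost surely
\[
\liminf_{t\to\infty}\tfrac1t\Inf(Y^k|\F_0)\ge\gamma_1+\dots+\gamma_k.
\]
\end{theorem}

\begin{proof}
Fix $j$ with $\chi_j<\infty$, and write
\[
Z=Z^j,\qquad\G_n=\F_n\vee Z^{j-1},\qquad\eta=\law(Z|\G_0),\qquad\kappa=\Mut(Z|\G_0)\in[0,\infty].
\]
Since $Z^{j-1}=\Pi^{j-1}Z$, property (M2) gives $h_j=h_{j-1}+\kappa$. For the same reason, $\eta$ is almost surely carried by the $d_j$-dimensional plane $L=Z+(V^{j-1}\cap(V^j)^\perp)$. We claim that
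\begin{equation}\label{transverse}
\ldim(\eta,Z)\ge\kappa/\chi_j\qquad\text{almost surely.}
\end{equation}

Given $\F_n$, the vectors $Z^{j-1}$ and $Z^{j-1}_n$ determine each other. This is trivial for $j=1$, and otherwise it follows from \eqref{T} and Lemma \ref{geometry}(c) for the index $j-1$. Hence $\G_n=\sigma^{-n}\G_0$ for $n\ge0$.

We may assume that $\kappa>0$. Fix $0<\kappa'<\kappa$. By (M1) with $\G=\G_0$, there is a finite partition $\D$ such that $\EE\log\ell_\D(Z)>\kappa'$ and $Z$ almost surely lies in the interior of its cell. Indeed, one can use a generic translate of the dyadic cubes and merge the cubes outside a large box. Put
\[
\rho(z)=\delta+(1-\delta)\ell_\D(z),\qquad\psi=\min\{\rho(z):|z-Z|\le r\}.
\]
Choose $\delta>0$ so small that $\EE\log\rho(Z)>\kappa'$. We have $\psi\ge\delta$, and $\psi$ increases to $\rho(Z)$ as $r\downarrow0$. So we can fix $r>0$ with $\EE\log\psi>\kappa'$.

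The function $\rho_n$ is constant on each $C\in\D$. Its value $\rho_n(C)$ is $\G_{n+1}$-measurable and satisfies $\EE[\rho_n(C)|\G_n]=1$. With $R_l$ as in Lemma \ref{geometry}(c), define
\[
N_n=\int\prod_{l=0}^{n-1}\rho_l(R_lz)\,d\eta(z).
\]
Then
\[
N_{n+1}=\sum_{C\in\D}\rho_n(C)\int_{\{z:R_nz\in C\}}\prod_{l=0}^{n-1}\rho_l(R_lz)\,d\eta(z),
\]
and the integrals on the right are $\G_n$-measurable. Thus $(N_n)$ is a non-negative martingale with $N_0=1$, and so it is almost surely bounded.

Fix $\beta>\chi_j$, take $c$ from Lemma \ref{geometry}(c), and let $s_n=c^{-1}re^{-\beta n}$. We have $R_lZ=Z_l$. So every $z\in L\cap B(Z,s_n)$ satisfies $|R_lz-Z_l|\le r$, and hence $\rho_l(R_lz)\ge\psi_l$, for all $l<n$. By Birkhoff's theorem,
\[
N_n\ge\eta(B(Z,s_n))\prod_{l=0}^{n-1}\psi_l\ge\eta(B(Z,s_n))\,e^{\kappa'n}
\]
for all large $n$. Therefore $\ldim(\eta,Z)\ge\kappa'/\beta$. Letting $\kappa'\uparrow\kappa$ and $\beta\downarrow\chi_j$ along sequences proves \eqref{transverse}.

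A probability measure on a $d_j$-dimensional plane has lower local dimension at most $d_j$ almost everywhere. So \eqref{transverse} forces $\kappa\le d_j\chi_j$. By induction on $j$, we get $h_j<\infty$ and $\gamma_j=\kappa/\chi_j\in[0,d_j]$.

It remains to add up these estimates. Let now $1\le j\le p$ be arbitrary. Lemma \ref{info}(b), with $S_t=\Pi^{j-1}(\overline{Y^j})$, gives $\Inf(Y^{j-1}|\F_0\vee Y^j)=o(t)$. Using \eqref{chain} in both orders, and then Lemma \ref{info}(a), we obtain
\begin{equation}\label{adding}
\begin{aligned}
\Inf(Y^j|\F_0)&=\Inf(Y^{j-1}|\F_0)+\Inf(Y^j|\F_0\vee Y^{j-1})-o(t)\\
&\ge\Inf(Y^{j-1}|\F_0)+\Inf(Y^j|\F_0\vee Z^{j-1})-o(t)\\
&\ge\Inf(Y^{j-1}|\F_0)+\gamma_jt-o(t).
\end{aligned}
\end{equation}
The last step uses \eqref{transverse} and Lemma \ref{info}(c) if $\chi_j<\infty$, and it is trivial if $\chi_j=\infty$. Summing over $j\le k$ finishes the proof.
\end{proof}

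The next lemma says that each new symbol reveals, on average, at most $h_j$ of information about $Z^j$, at any resolution.

\begin{lemma}\label{key}
Suppose that $h_j<\infty$. Let $m=m(t)$ and $n=n(t)$ be non-random integers with $0\le m\le n=O(t)$. Then almost surely
\[
\Inf(Y^j|\F_m)\le\Inf(Y^j|\F_n)+(n-m)h_j+o(t).
\]
\end{lemma}

\begin{proof}
We drop the superscript $j$. Let $\nu=\law(Z|\F_0)$, so that $\nu_k=\law(Z_k|\F_k)$. By \eqref{T}, the push-forward $T_{0,1}\nu_1$ is $\law(Z|\F_1)$. Since $h_j<\infty$, this measure almost surely has a density $g$ with respect to $\nu$. Differentiating along dyadic cubes, we may take $g$ jointly measurable with respect to $\F_1$ and the Borel sets of $\R^d$. Almost surely $0<g(Z)<\infty$. The negative part of $\log g(Z)$ has expectation at most $1/e$, so $\log g(Z)$ is integrable with mean $h_j$.

Read $1/0$ as $0$. Almost surely, for every $k$ and every Borel function $\varphi\ge0$,
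\[
\int\frac{\varphi(T_{k,k+1}z)}{g_k(T_{k,k+1}z)}\,d\nu_{k+1}(z)=\int_{\{g_k>0\}}\varphi\,d\nu_k\le\int\varphi\,d\nu_k.
\]
Applying this for $k=n-1,\dots,m$ in turn, and using \eqref{T}, gives
\[
\int\varphi(T_{m,n}z)\prod_{k=m}^{n-1}\frac1{g_k(T_{k,n}z)}\,d\nu_n(z)\le\int\varphi\,d\nu_m.
\]
Take $\varphi=\mathbf 1_C\circ T_{0,m}$, where $C$ is a cube of the grid $e^{-t}\Z^d$, and put $G=\prod_{k=m}^{n-1}g_k(Z_k)$. The integrand on the left is determined by $\F_n$, and $T_{k,n}Z_n=Z_k$. So the inequality reads
\[
\EE\bigl[\mathbf 1_{\{Z\in C\}}\,G^{-1}\,\big|\,\F_n\bigr]\le\PP(Z\in C|\F_m).
\]
Multiply by the $\F_n$-measurable ratio $\PP(Z\in C|\F_n)/\PP(Z\in C|\F_m)$, sum over $C$ and take expectations. The result is
\[
\EE\bigl[\exp\bigl(\Inf(Y|\F_m)-\Inf(Y|\F_n)\bigr)\,G^{-1}\bigr]\le\EE\sum_C\PP(Z\in C|\F_n)=1.
\]
By \eqref{BC}, $\Inf(Y|\F_m)-\Inf(Y|\F_n)\le\log G+o(t)$. Finally, $\log G$ is the difference of the Birkhoff sums of $\log g(Z)$ of lengths $n$ and $m$. Both lengths are $O(t)$, so $\log G=(n-m)h_j+o(t)$.
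\end{proof}

\begin{theorem}\label{upper}
If $1\le k\le p$ and $h_k<\infty$, then almost surely
\[
\limsup_{t\to\infty}\tfrac1t\Inf(Y^k|\F_0)\le\gamma_1+\dots+\gamma_k.
\]
\end{theorem}

\begin{proof}
Choose real numbers $0<\beta_1<\dots<\beta_k$ with $\beta_j<\chi_j$. Put $n_j=\lceil t/\beta_j\rceil$ for $j\le k$, and $n_{k+1}=0$, so that $n_1\ge\dots\ge n_{k+1}$. We first show that
\begin{equation}\label{thin}
\Inf(Y^j|\F_{n_j}\vee Y^{j-1})=o(t)\qquad(1\le j\le k).
\end{equation}
Write $n=n_j$, pick $\varepsilon>0$ with $\beta_j+\varepsilon<\chi_j$, and consider the compact set
\[
S_t=\bigl\{f_{0,n}(y):|y|\le e^{\varepsilon n},\ \Pi^{j-1}f_{0,n}(y)\in\overline{Y^{j-1}}\bigr\}.
\]
It is measurable with respect to $\F_n\vee Y^{j-1}$. By Lemma \ref{geometry}(a), it contains $X=f_{0,n}(X_n)$ for all large $t$. Two of its points differ by a vector $A_{0,n}v$ with $|v|\le2e^{\varepsilon n}$ and $|\Pi^{j-1}A_{0,n}v|\le\sqrt d\,e^{-t}$. Lemma \ref{geometry}(b) with $\beta=\beta_j+\varepsilon$ therefore gives
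\[
\diam S_t\le c\sqrt d\,e^{-t}+2c\,e^{-\beta_jn}=O(e^{-t}).
\]
Now \eqref{thin} is Lemma \ref{info}(b) for the sets $\Pi^jS_t$.

Lemma \ref{key}, followed by \eqref{chain} and \eqref{thin}, yields
\begin{align*}
\Inf(Y^j|\F_{n_{j+1}})&\le\Inf(Y^j|\F_{n_j})+(n_j-n_{j+1})h_j+o(t)\\
&\le\Inf(Y^{j-1}|\F_{n_j})+(n_j-n_{j+1})h_j+o(t).
\end{align*}
We chain these inequalities from $j=k$ down to $j=1$. As $Y^0$ is constant and $h_0=0$, we arrive at
\[
\Inf(Y^k|\F_0)\le\sum_{j=1}^k(n_j-n_{j+1})h_j+o(t)=t\sum_{j=1}^k\frac{h_j-h_{j-1}}{\beta_j}+o(t).
\]
Let $\beta_j\uparrow\chi_j$ along a sequence. If $\chi_k=\infty$, the last term of the sum tends to $0=\gamma_k$, because $h_k$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We no longer assume that $\mu$ is ergodic. The IFS contracts on average with respect to almost every ergodic component of $\mu$. Almost every component also has $h_p<\infty$. In case (A) this follows from (M3), since by concavity $H(i_1)$ is finite for almost every component. In case (B) it follows from Theorem \ref{lower}, since $\chi_p<\infty$.

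Forward and backward Birkhoff averages agree almost surely, so the component $\mu_\ii$ is an $\F_0$-measurable function. Hence a version of a conditional distribution given the past under $\PP$ is also a version under almost every ergodic component of $\PP$. We apply Theorems \ref{lower} and \ref{upper} with $k=p$ to the components. Together with Lemma \ref{info}(c), they show that
\begin{equation}\label{conditional}
\diml(\law(X|\F_0),X)=\lim_{t\to\infty}\tfrac1t\Inf([X]_t|\F_0)=D(\mu,\ii)
\end{equation}
holds $\PP$ almost surely. It remains to pass from $\law(X|\F_0)$ to $\law(X)=\pi\mu$.

In case (B), the measure $\nu=\law(X|\F_0)$ is almost surely absolutely continuous with respect to $\pi\mu$. By the Besicovitch differentiation theorem, $\nu(B(x,r))/\pi\mu(B(x,r))$ has a positive and finite limit as $r\to0$, for $\nu$ almost all $x$. So the two measures almost surely have the same local dimensions at $X$, and the theorem follows.

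In case (A), we first note that
\begin{equation}\label{SMB}
\Inf(\ii|_n)-\Inf(\ii|_n\,|\,\F_0)=o(n)\qquad\text{almost surely.}
\end{equation}
Indeed, by \eqref{chain}, $\Inf(\ii|_n\,|\,\F_0)$ is the $n$th Birkhoff sum of $\Inf(i_1|\F_0)$. After division by $n$, it converges to a function with mean $H(i_1|\F_0)=h_\mu$. By Lemma \ref{info}(a), this limit is at most $\lim_n\frac1n\Inf(\ii|_n)=h_\mu(\ii)$, which has the same finite mean. So the two limits coincide.

Fix $K\in\N$, and write $Y=[X]_t$ and $W=\ii|_{Kt}$. On the event $\{K\lambda_1(\mu,\ii)<-1\}$, the series defining $\pi$ shows that $|X-f_{0,Kt}(0)|\le e^{-t}$ for all large $t$. Hence $\Inf(Y|W)=o(t)$ on this event, by Lemma \ref{info}(b). There, \eqref{chain} and Lemma \ref{info}(a) give
\begin{align*}
\Inf(Y)+\Inf(W|Y)&=\Inf(W)+o(t),\\
\Inf(W|\F_0)&\le\Inf(Y|\F_0)+\Inf(W|Y)+o(t).
\end{align*}
Adding these and using \eqref{SMB}, we get $\Inf(Y)\le\Inf(Y|\F_0)+o(t)$. The reverse inequality is Lemma \ref{info}(a). As $K\to\infty$, the events exhaust a set of full measure. Thus \eqref{conditional} gives $\frac1t\Inf([X]_t)\to D(\mu,\ii)$ almost surely, and Lemma \ref{info}(c) completes the proof.
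\end{proof}

\begin{remark}\label{slices}
Theorems \ref{lower} and \ref{upper} use neither countability nor independence. Let $\mu$ be any ergodic measure with $h_p<\infty$, for example one with $\lambda_d>-\infty$. Then $\law(X|\F_0)$ is almost surely exactly dimensional with dimension $D(\mu)$. Its projection onto $(V^k)^\perp$ is exactly dimensional with dimension $\gamma_1+\dots+\gamma_k$.

The slices $\law(X|\F_0\vee Z^k)$ are exactly dimensional with the complementary dimension $\gamma_{k+1}+\dots+\gamma_p$. For the lower bound, repeat \eqref{adding} for $j>k$ with $\F_0\vee Z^k$ in place of $\F_0$. For the upper bound, use
\[
\Inf(Y^p|\F_0\vee Z^k)\le\Inf(Y^p|\F_0\vee Y^k)+o(t)=\Inf(Y^p|\F_0)-\Inf(Y^k|\F_0)+o(t).
\]
For finite $I$, these statements are due to Feng \cite{Feng}.
\end{remark}

\section{Pressure function and the Lyapunov dimension}\label{sec:pressure}

In this section $I$ is countable and $h_\mu<\infty$. We recall the definitions of \cite{Rossi}. The local energy is
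\[
\Lambda_\mu(s,\ii)=\lambda_1(\mu,\ii)+\dots+\lambda_k(\mu,\ii)+(s-k)\lambda_{k+1}(\mu,\ii)
\]
for $0\le s<d$, where $k=\lfloor s\rfloor$ and $0\cdot\infty=0$. For $s\ge d$ it is $\frac sd\sum_l\lambda_l(\mu,\ii)$. The \emph{measure-theoretical pressure} and the \emph{local Lyapunov dimension} are
\[
P_\mu(s,\ii)=h_\mu(\ii)+\Lambda_\mu(s,\ii)\qquad\text{and}\qquad\dim_{LY}(\mu,\ii)=\inf\{s\ge0:P_\mu(s,\ii)<0\}.
\]
The pressure is non-increasing in $s$, and it may jump from a non-negative value to $-\infty$. This is the case excluded in \cite[Theorem 1.2]{Rossi}, which assumes that $-\infty<P_\mu(s,\ii)<0$ for some $s$.

\begin{lemma}\label{lyap}
If the IFS contracts on average with respect to $\mu$, then $D(\mu,\ii)\le\min\{d,\dim_{LY}(\mu,\ii)\}$ for $\mu$ almost all $\ii$.
\end{lemma}

\begin{proof}
Almost everywhere, the Lyapunov exponents and the local entropy at $\ii$ are those of $\mu_\ii$. For the entropy, this is seen from the proof of \eqref{SMB}. So we may assume that $\mu$ is ergodic, and omit $\ii$ from the notation. By Theorem \ref{lower}, $0\le\gamma_j\le d_j$ for all $j$, and hence $D(\mu)\le d$.

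Let $s\in[0,d]$, and consider the decompositions $s=\sum_jx_j$ with $0\le x_j\le d_j$. The sum $\sum_jx_j\chi_j$ is smallest when the $x_j$ are filled up in increasing order of $j$, and it then equals $-\Lambda_\mu(s)$. Taking $x_j=\gamma_j$ and using (M3), we get
\[
-\Lambda_\mu(D(\mu))\le\sum_{j:\,\chi_j<\infty}(h_j-h_{j-1})\le h_p\le h_\mu.
\]
Thus $P_\mu(D(\mu))\ge0$, which implies $D(\mu)\le\dim_{LY}(\mu)$.
\end{proof}

Let $\mathbf Q=[-\frac12,\frac12]^d$, and let $\mathbf m$ be the product of Lebesgue measures on $\mathbf Q^I$. We write $\pi_\ba$ for the projection corresponding to the translations $\ba=(a_i)\in\mathbf Q^I$.

\begin{corollary}\label{typical}
Let $I$ be countable, let $\mu\in\mathcal M_\sigma(\IN)$ satisfy $h_\mu<\infty$, and let $\sup_i\|A_i\|<1$.
\begin{enumerate}
\item For every $\ba\in\mathbf Q^I$ and $\mu$ almost all $\ii$, the local dimension $\diml(\pi_\ba\mu,\pi_\ba(\ii))$ exists and is at most $\min\{d,\dim_{LY}(\mu,\ii)\}$.
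\item If the matrices are invertible and $\sup_i\|A_i\|<\frac12$, then
\[
\diml(\pi_\ba\mu,\pi_\ba(\ii))=\min\{d,\dim_{LY}(\mu,\ii)\}
\]
for $\mathbf m$ almost all $\ba$ and $\mu$ almost all $\ii$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main}(A) and Lemma \ref{lyap}. Under the assumptions of (2), Rossi's lower estimate \cite[Theorem 2.1]{Rossi} states that $\ldim(\pi_\ba\mu,\pi_\ba(\ii))\ge\min\{d,\dim_{LY}(\mu,\ii)\}$ for $\mathbf m$ almost all $\ba$ and $\mu$ almost all $\ii$. That estimate has no hypothesis on the pressure. Together with (1), it proves (2).
\end{proof}

\section{Examples and closing remarks}\label{sec:examples}

Example \ref{jump}, a variant of \cite[Example 4.1]{Rossi}, is a case in which Corollary \ref{typical}(2) applies and Rossi's theorem does not. Example \ref{records} shows that neither finite entropy in (A) nor product type in (B) can be omitted.

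\begin{example}\label{jump}
(The pressure jumps to $-\infty$.)
Let $I=\N$ and $A_i=\operatorname{diag}(3^{-1},3^{-i})$, and let $\mu$ be the Bernoulli measure with $\mu[i]=1/(i(i+1))$. Then
\[
\log3<\tfrac12\log2+\tfrac12\log6\le h_\mu<\infty,\qquad\lambda_1=-\log3,\qquad\lambda_2=-\sum_{i\ge1}\frac{\log3}{i+1}=-\infty.
\]
So $P_\mu(s)>0$ for $s\le1$, and $P_\mu(s)=-\infty$ for $s>1$. The system is infinite and $\log\|A_{i_1}^{-1}\|$ is not integrable, so the theorems of \cite{Feng,LL,BRH} do not apply either. By Theorem \ref{main}, $\pi_\ba\mu$ is exactly dimensional for every $\ba\in\mathbf Q^\N$. By Corollary \ref{typical}, its dimension is $1$ for almost every $\ba$.
\end{example}

\begin{example}\label{records}
(An ergodic measure without local dimension.)
Let $I=\Z[\frac13]\cap[-\frac12,\frac12]$, and let $f_i(x)=\frac x3+i$ on $\R$. We construct an ergodic $\mu$ such that, for $\pi\mu$ almost all $x$,
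\begin{equation}\label{nolimit}
\ldim(\pi\mu,x)=0\qquad\text{and}\qquad\udim(\pi\mu,x)=\frac{\log2}{\log3}.
\end{equation}

Let $u_k,b_k,\xi_k$, $k\ge1$, be independent, with $u_k$ uniform on $[0,1]$ and $b_k,\xi_k$ uniform on $\{0,1\}$. For $0\le n<k$, let $r(n,k)$ be the index of the largest of $u_{n+1},\dots,u_k$. Define
\[
x_n=\sum_{k>n}b_{r(n,k)}\,\xi_k\,3^{n-k}\in[0,\tfrac12]\qquad\text{and}\qquad i_n=x_{n-1}-\frac{x_n}3 .
\]
Almost surely some $l>n$ has $u_l>u_n$, and then $r(n-1,k)=r(n,k)$ for all $k\ge l$. So all but finitely many terms cancel in $i_n$, and $i_n\in I$. The law $\mu$ of $(i_n)_{n\ge1}$ is a factor of a Bernoulli shift, and hence it is invariant and ergodic. Since $x_{n-1}=f_{i_n}(x_n)$, we have
\[
\pi(\ii)=x_0=\sum_{k\in S}\xi_k3^{-k},\qquad\text{where }S=\{k:b_{r(0,k)}=1\}.
\]
The set $S$ is independent of $(\xi_k)$.

We claim that $S$ almost surely has lower density $0$ and upper density $1$. Call $k$ a record if $r(0,k)=k$. It is classical that the events ``$k$ is a record'' are independent, with probabilities $1/k$. Fix an integer $K\ge2$ and $b\in\{0,1\}$. For $m\ge1$, let $B_m$ be the event that $(K^{2m-1},K^{2m}]$ contains a record, that the last such record $k$ has $b_k=b$, and that $(K^{2m},K^{2m+1}]$ contains no record. The events $B_m$ are independent, and each has probability $(1-\frac1K)\frac1{2K}$. So infinitely many of them occur. On $B_m$, the set $S$ contains no integer of $(K^{2m},K^{2m+1}]$ if $b=0$, and all of them if $b=1$. Letting $K\to\infty$ proves the claim.

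Let $U_t\in\{0,1\}^t$ consist of the first $t$ ternary digits of $x_0$. Two numbers with ternary digits in $\{0,1\}$ are at distance at most $\frac123^{-t}$ if their first $t$ digits agree, and at least $\frac123^{-t}$ otherwise. Hence the lower and upper local dimensions of $\pi\mu$ at $x_0$ are the lower and upper limits of $\Inf(U_t)/(t\log3)$.

Write $s_t=\#(S\cap[1,t])$ and fix $0<\varepsilon<1$. We apply Lemma \ref{info}(a) three times: to the conditioning on $S$, to the uniform weights on $\{0,1\}^t$, and to the product weights that give the digit $1$ probability $\varepsilon$. This yields
\[
s_t\log2-o(t)\le\Inf(U_t)\le\min\Bigl\{t\log2,\ s_t\log\frac1\varepsilon+t\log\frac1{1-\varepsilon}\Bigr\}+o(t).
\]
Since $\varepsilon$ is arbitrary, \eqref{nolimit} follows from the claim. By Theorem \ref{main}, this measure has $h_\mu=\infty$ and is not of product type.
\end{example}

We close with some comments on the scope of the results.

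\begin{remarks}
\begin{enumerate}
\item The condition $\lambda_d>-\infty$ in (B) cannot be omitted. If $I=\mathbf Q$, $A_i=0$ and $a_i=i$, then every probability measure on $\mathbf Q$ is the projection of a Bernoulli measure. For countable conformal systems, P\'erez Pereira \cite{Perez} found Gibbs measures with infinite entropy and infinite exponent that are not exactly dimensional. Example \ref{records} differs from these in that its exponent is finite.
\item The proof uses $\lambda_d>-\infty$ only to ensure that $h_p<\infty$. So the conclusion of Theorem \ref{main} holds for every ergodic measure of product type with $h_p<\infty$. For a Bernoulli measure, $h_p=\int\KL(f_{i_1}\pi\mu\,\|\,\pi\mu)\,d\mu$ is the Furstenberg entropy of $\pi\mu$.
\item In Example \ref{records}, the measures $\law(X|\F_0)$ are exactly dimensional by Remark \ref{slices}. The local dimension is lost only when one averages over the past.
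\item The questions in \cite{LL,BRH,Mukherjee} are posed for flag spaces and for diffeomorphisms. We have used that the foliations parallel to the spaces $V^j$ are affine, and we make no claim about those non-linear settings.
\end{enumerate}
\end{remarks}

\end{document}
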